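# Neural quantum states and quantum simulators: a constant number of noisy snapshots suffices for hybrid training

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pretraining on quantum simulator data has been seen to help the optimization of neural quantum states on lattices of about a hundred spins. Here, we give a hybrid scheme with a convergence proof for every system size $N$. It applies to gapped lattice Hamiltonians, stoquastic or not, whose ground state has a complex logarithm with sufficiently rapidly decaying couplings. The scheme uses a number of snapshots that is independent of $N$ and of the target accuracy, and it tolerates unknown local noise of constant strength. It returns the ground state, including its sign structure, with infidelity $\varepsilon$ in time polynomial in $N/\varepsilon$. For networks with bounded receptive fields the time is almost linear in $N$. Both stages are needed: without the Hamiltonian the task takes $\Omega(\log N)$ snapshots, and without data it is NP-hard under randomized reductions. It stays hard if all snapshots are taken in globally rotated bases.

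---

Neural quantum states (NQS) [1] give compact descriptions of correlated many-body states, but finding good network parameters is difficult. One remedy is to fit the network to measurements from a quantum device first, and to train it on the Hamiltonian afterwards [2–4]. Lange et al. [5] extended this approach to sign structures by adding correlators from a second, globally rotated basis. They found improved convergence on lattices of up to $10\times10$ sites, even with about $10^2$ imperfect snapshots. Networks trained on hardware data have since been used to guide projector Monte Carlo as well [6,7].

This evidence is numerical, and it does not settle whether the benefit survives at large $N$. With a fixed error rate per site, the laboratory state typically has exponentially small fidelity with the target. With a fixed number of shots, the statistics are misleading on a finite fraction of all sites.

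The closest rigorous results do not reach this regime. Huang, Preskill and Soleimanifar [8] bound the number of measurements needed to learn an NQS, assuming high global fidelity and searching over a covering net. Zhao et al. [9] learn the moduli of the amplitudes of certain Boltzmann machine states. For variational circuits, Žunkovič et al. [10] prove convergence from a warm start, assuming exact representability, a gap and a nondegenerate metric. Their basin shrinks as $P^{-3/2}\|\hat H\|^{-1}$ for $P$ parameters. For classical constraint problems, noisy predictions of the solution improve approximation guarantees [11].

Here, we extend hybrid training in three ways. $(i)$ We read off local phases with a fixed set of sublattice rotations. $(ii)$ We use a Hamiltonian-driven loss whose basin of attraction has a size-independent radius in every parameter. $(iii)$ We use the Hamiltonian to repair the regions in which the data are wrong. To our knowledge, this gives the first convergence guarantee for hybrid NQS training in which neither the number of snapshots nor the tolerated noise depends on $N$.

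We consider $N\ge2$ spins $1/2$ on a box $\Lambda\subset\mathbb Z^d$. Distances are taken in the maximum norm, and $B(x,r)\subset\Lambda$ denotes a ball. The Hamiltonian is

$$\hat H=\sum_{x\in\Lambda}\hat h_x,\qquad \|\hat h_x\|\le1, \tag{1}$$

with Hermitian $\hat h_x$ acting in $B(x,r)$. It has a unique ground state $\psi$, with energy $E_0$ and gap at least $\Delta$. Translation invariance is not assumed.

The wave function has one layer of fixed product units and trainable complex weights,

$$\psi_\theta(n)=\exp\Big(\sum_{\emptyset\ne S\subset\Lambda}\theta_S\,n_S\Big),\qquad n_S=\prod_{i\in S}n_i,\quad n\in\{0,1\}^\Lambda . \tag{2}$$

Its fidelity with $\psi$ is denoted by $\mathcal F(\theta)$. Let $w(S)$ be the number of sites in a smallest connected subset of $\Lambda$ containing $S$. Define $\mathcal S_w=\{S\neq\emptyset:w(S)\le w\}$ and $\|\theta\|_{(\mu)}=\max_i\sum_{S\ni i}|\theta_S|e^{\mu w(S)}$. We assume

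$$\psi\propto\psi_{\theta^*},\qquad \|\theta^*\|_{(0)}\le A,\qquad \|\theta^*\|_{(\kappa)}\le K . \tag{3}$$

The weights $\theta^*$ are unknown. The numbers $d,r,\Delta,A,K,\kappa$ are known and define a *class* of Hamiltonians. A *constant* is a number that depends only on the class.

We first describe the scheme and then state the results. The proofs are in the appendices.

## 1 Hybrid training

*Data-driven pretraining (part 1):* We fix a constant radius $\rho$ and split $\Lambda$ into $(\rho+1)^d$ sublattices of spacing $\rho+1$. One setting measures all spins in the $Z$ basis. Each of the others measures one sublattice in the $X$ or $Y$ basis and the remaining spins in $Z$. This is a parallel version of the few-site rotations of Refs. [8,12]. We take $M$ independent shots in each of these $2(\rho+1)^d+1$ settings.

In every shot, $\psi$ passes through an unknown noise circuit before it is measured. The circuit has at most $r$ layers. Each layer consists of channels on disjoint sets of diameter at most $r$, each within diamond distance $\lambda$ of the identity. The channels may vary with position, setting and shot. This covers local decoherence, coherent errors, miscalibrated rotations and detection errors.

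For each site $i$ and each pattern $\tau$ of $Z$ outcomes on $B(i,\rho)\setminus\{i\}$, we average the outcome at $i$ over the shots that show $\tau$. Doing so for the three bases at $i$ gives a vector $\beta(i,\tau)$, from which we set

$$\ell(i,\tau)=\log\frac{\beta^x+\mathrm i\beta^y}{1+\beta^z},\qquad \theta_S=\sum_{U\subset S\setminus\{i\}}(-1)^{|S|-1-|U|}\,\ell(i,1_U). \tag{4}$$

Here $1_U$ is the pattern with ones on $U$, $i=\min S$ is the lexicographically first site of $S$, and $S\in\mathcal S_{w_0}$ for a constant $w_0$. Undefined estimates are set to zero. The weights with $\min S=i$ form the *label* of site $i$. A label is *good* if all its entries are within a constant $\delta$ of the true weights, modulo $2\pi\mathrm i$. Otherwise it is *bad*.

*Hamiltonian-driven training (part 2):* We expand the local energy in the same units,

$$E_\theta(n)=\frac{\langle n|\hat H|\psi_\theta\rangle}{\langle n|\psi_\theta\rangle}=\sum_T F_T(\theta)\,n_T , \tag{5}$$

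and define a loss and a score,

$$\mathcal C_w(\theta)=\sum_{T\in\mathcal S_{3w}}|F_T(\theta)|^2,\qquad \Phi(\theta)=\operatorname{Re}F_\emptyset(\theta)+\sum_{T\ne\emptyset}|F_T(\theta)| . \tag{6}$$

Neither requires Monte Carlo sampling. The conditions $F_T=0$ for $T\neq\emptyset$ are the equations of Kirkwood and Thomas [13,14], and minimizing $\mathcal C_w$ is a relative of variance minimization [15]. The score is an upper bound on the energy, in the spirit of Barta's bound [16].

*Refinement* means gradient descent on $\mathcal C_w$ over the weights in $\mathcal S_w$, successively for $w=w_0,w_0+1,\dots$. It converges to $\theta^*$ wherever the labels are good (Appendix C).

At constant $M$, a finite density of labels is bad, so we first run a *repair* step (Appendix D). On each length scale it guesses one cluster of bad labels, calls itself on the next smaller scale and refines the result. It then compares the guesses through their scores. The organization by scales is borrowed from fault-tolerant cellular automata and renormalization decoders [17,18]. Once all labels are good, a final refinement produces the output.

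## 2 Results

Running times count arithmetic operations and evaluations of elementary functions, after the data have been read.

**Theorem 1.** *There is a number $\kappa_0=\kappa_0(d,r,A)$ such that every class with $\kappa\ge\kappa_0$ has constants $\lambda_0>0$, $M_0$ and $C$ with the following property. Let $\lambda\le\lambda_0$, $M\ge M_0$ and $0<\varepsilon<1$. With probability at least $1-1/N$, hybrid training returns weights $\theta$ with*

$$\mathcal F(\theta)\ge1-\varepsilon,\qquad |F_\emptyset(\theta)-E_0|\le\varepsilon ,$$

*in time at most*

$$C\,N^{1+C/M}+C\,N\,(N/\varepsilon)^{\kappa_0/\kappa}. \tag{7}$$

*If $M\ge C\ln N$, the noise model can be dropped. It is then enough that the shots are independent and that, in each shot, the reduced states on all balls $B(i,\rho)$ are within trace distance $\lambda_0$ of those of $\psi$.*

The only spectral input is the gap of $\hat H$ itself. No gapped path, gap of subsystems or nondegeneracy of the variational metric is assumed.

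*Networks with bounded receptive fields.–* Suppose $\log\psi$ is a sum over sites of bounded complex functions of windows of bounded size. Examples are finite-range Jastrow states, convolutional networks with additive readout, and autoregressive transformers with fixed depth, windowed attention and bounded outputs. Then Eq. (3) holds with a fixed $A$ for every $\kappa$, however strong the couplings are. For any $\eta>0$, a constant number of noisy snapshots therefore gives the gapped ground state in time $O(N(N/\varepsilon)^\eta)$.

*Transverse field Ising model.–* Eq. (3) also allows infinite-range tails. In particular, it holds for the transverse field Ising model (TFIM) at sufficiently large field. Whenever the signs of $\psi$ are a product of single-site signs, known or not, the global $Z$ and $X$ bases of Ref. [5] suffice for Theorem 1 (Appendix E).

*Necessity of both stages.–* For general sign structures, global bases do not suffice.

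**Theorem 2.** *There is a class in $d=2$ that is covered by Theorem 1 and has the following properties.*

*(a) Fix $0<\lambda\le1$. An estimator that is not given $\hat H$ needs $\Omega(\log N)$ snapshots, in any bases, to reach fidelity above $1/2$ with probability $2/3$.*

*(b) Suppose a randomized polynomial-time algorithm is given $\hat H$ and noiseless snapshots in globally rotated bases of its choice. Suppose that, with probability $2/3$, it returns a wave function with efficiently computable amplitudes and fidelity at least $0.99$. Then $\mathrm{NP}=\mathrm{RP}$.*

Part (b) holds for every architecture, loss function and optimizer. Unless $\mathrm{NP}=\mathrm{RP}$, Theorem 1 is thus a superpolynomial worst-case improvement over training without data, and also over any training on the type of data used in Ref. [5].

## 3 Summary and Outlook

We have shown that a constant number of noisy snapshots turns an NP-hard family of ground state problems into one that is solvable in polynomial time. The data only need to place most of the local weights within a constant distance of their true values. The Hamiltonian then corrects the rest and supplies all further accuracy.

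The result is asymptotic. We have not optimized the constants and report no numerical tests. The guarantee concerns the network (2) and the loss (6), not energy minimization over the internal weights of a transformer. It does not cover gapless systems, such as the dipolar XY model of Ref. [5] at small light shift, or states with vanishing amplitudes. Extending it to these cases, and to slowly decaying couplings, remains open.

# APPENDIX

## A Wave function and local energy

### A.1 Conventions

The letters $C$ and $c$ denote positive constants that may change from line to line. At truncation level $w$, the relation $f\lesssim g$ means $f\le Ce^{bw}g$, where the exponent $b$ depends **only on $d,r,A$**. Finitely many such exponents occur, and $\kappa_0\ge3$ is chosen large compared with all of them. The number of sets in $\mathcal S_{3w}$ that contain a given site is $\lesssim1$, because there are only $e^{O(w)}$ connected sets of at most $3w$ sites through it.

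The state, the loss and the score are periodic under $\theta_S\to\theta_S+2\pi\mathrm i$. Moduli of weights and of their differences are therefore understood as distances from $2\pi\mathrm i\mathbb Z$.

We write $|\theta|_z=\sum_{\min S=z}|\theta_S|e^{3w(S)}$ and call $\theta$ *admissible* if $|\theta|_z\le K+1$ for all $z$. The vector $\theta^*$ is admissible. Every admissible vector satisfies $\|\theta\|_{(1)}\le\max_i\sum_ze^{-2|z-i|}|\theta|_z\le C$.

### A.2 Locality

For $Q\subset\Lambda$, let $n\oplus Q$ be $n$ with the spins in $Q$ flipped, and let $D_Qg(n)=g(n\oplus Q)-g(n)$. Then

$$E_\theta=\sum_x\sum_{Q\subset B(x,r)}G_{x,Q}(\theta),\qquad G_{x,Q}(\theta)=\langle n|\hat h_x|n\oplus Q\rangle\,\exp\Big(\sum_S\theta_SD_Qn_S\Big).$$

Let $w_x(T)$ be the least number of sites outside $B(x,r)$ in a connected set containing $T\cup B(x,r)$. For a polynomial $u=\sum_Tu_Tn_T$, put $\|u\|_{x,\mu}=\sum_T|u_T|e^{\mu w_x(T)}$. This norm is submultiplicative, since $w_x(T\cup T')\le w_x(T)+w_x(T')$.

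For $Q\subset B(x,r)$, the polynomial $D_Qn_S$ vanishes unless $S$ meets $B(x,r)$. It contains only monomials $n_T$ with $T\subset S$, and $\|D_Qn_S\|_{x,\mu}\le Ce^{\mu w(S)}$. The exponential series now gives

$$\|G_{x,Q}(\theta)\|_{x,\mu}\le Ce^{C\|\theta\|_{(\mu)}}, \tag{8}$$

$$\|G_{x,Q}(\theta)-G_{x,Q}(\theta')\|_{x,\mu}\le Ce^{C\|\theta\|_{(\mu)}+C\|\theta'\|_{(\mu)}}\sum_{S\cap B(x,r)\ne\emptyset}|\theta_S-\theta_S'|e^{\mu w(S)} . \tag{9}$$

### A.3 The score

We split $\Phi=\sum_y\phi_y$, with $\phi_y=\operatorname{Re}\sum_QG_{y,Q}|_{n=0}+\sum_{\min T=y}|F_T|$.

**Lemma 1.** *We have $\Phi(\theta^*)=E_0$ and $\Phi(\theta)\ge E_0+\Delta(1-\mathcal F(\theta))$. For admissible $\theta,\theta'$,*

$$|\phi_y(\theta)-\phi_y(\theta')|\le C\sum_ze^{-|y-z|}\,|\theta-\theta'|_z . \tag{10}$$

*Proof.* The local energy of $\psi$ is the constant $E_0$. For any $\theta$, we have $\operatorname{Re}E_\theta(n)\le\Phi(\theta)$ for all $n$. Averaging over the Born distribution of $\psi_\theta$ gives $\Phi(\theta)\ge\langle\hat H\rangle_\theta\ge E_0+\Delta(1-\mathcal F)$.

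If $y\in T$, then $w_x(T)\ge|x-y|-r$. By Eq. (9) with $\mu=1$, the left side of Eq. (10) is therefore at most

$$C\sum_xe^{-|x-y|}\sum_{S\cap B(x,r)\neq\emptyset}|\theta_S-\theta'_S|e^{w(S)}.$$

Each $S$ occurs for at most $Ce^{w(S)}$ sites $x$, and these satisfy $|x-y|\ge|\min S-y|-r-w(S)$. This gives Eq. (10). ∎

## B Data-driven pretraining

In this appendix, $w_0$ and $\delta$ are arbitrary constants. They are fixed in Appendix C.

### B.1 Reading off the weights

For admissible $\theta$, let $\ell_\theta(i,\tau)=\sum_{i\in S\subset B(i,\rho)}\theta_S\tau_{S\setminus\{i\}}$. Let $\beta_\theta(i,\tau)$ be the Bloch vector of $|0\rangle+e^{\ell_\theta(i,\tau)}|1\rangle$, and write $\beta_*=\beta_{\theta^*}$. For $\rho\ge w_0$, inserting $\beta_\theta$ into Eq. (4) returns $\theta_S$ exactly, by inclusion–exclusion.

Since $|\operatorname{Re}\ell_{\theta^*}|\le A$, Eq. (4) is uniformly Lipschitz near $\beta_*$. Hence there is $\epsilon_0\in(0,1]$, independent of $\rho$, such that errors of at most $\epsilon_0$ in the components of $\beta_*$ still give a good label.

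Now condition $\psi_\theta$ on a configuration of all other spins that extends $\tau$. The logarithm of the amplitude ratio at $i$ differs from $\ell_\theta(i,\tau)$ by at most $\|\theta\|_{(1)}e^{-\rho}$. The Bloch vector is a 1-Lipschitz function of this logarithm. Averaging over the distant spins, we can fix $\rho\ge w_0$ so large that

$$\big|\text{Bloch vector of spin } i \text{ given }\tau\;-\;\beta_\theta(i,\tau)\big|\le\epsilon_0/4 \tag{11}$$

for all admissible $\theta$. In $\psi$, each value of a spin has conditional probability at least $(1+e^{2A})^{-1}$. Every pattern $\tau$ thus has probability at least a constant $p_0$.

**Lemma 2.** *There is a constant $\gamma>0$ such that every admissible $\theta$ with a bad label has $\Phi(\theta)\ge E_0+\gamma$.*

*Proof.* The trace distance between $\psi_\theta$ and $\psi$ is $\sqrt{1-\mathcal F(\theta)}$. If it is below a small enough multiple of $p_0\epsilon_0$, all conditional Bloch vectors of the two states differ by at most $\epsilon_0/2$. Eq. (11) then gives $|\beta_\theta-\beta_*|\le\epsilon_0$, so all labels are good. A bad label therefore forces $1-\mathcal F\ge c$, and Lemma 1 applies. ∎

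### B.2 Bad labels are sparse

Let $\mathcal B$ be the set of sites with bad labels after pretraining.

**Lemma 3.** *There is a constant $\lambda_0>0$ such that, for $\lambda\le\lambda_0$ and every $W\subset\Lambda$,*

$$\Pr(W\subset\mathcal B)\le(Ce^{-cM})^{|W|}.$$

*For $|W|=1$, this also holds under the weaker assumption at the end of Theorem 1.*

*Proof.* A *test* at $i$ consists of a pattern $\tau$, a direction $\nu\in\{x,y,z\}$ and a sign. Assign to it one setting that measures spin $i$ along $\nu$ and the rest of $B(i,\rho)$ along $z$. In a shot with outcome $\sigma_i=\pm1$, the value of the test is

$$\zeta=\mathbf 1[\tau\text{ is seen}]\,\big(\pm(\sigma_i-\beta_*^\nu(i,\tau))-\epsilon_0\big)\in[-3,3].$$

The test *fails* if its values over the $M$ shots have a nonnegative sum. If no test at $i$ fails, all estimates at $i$ are defined and accurate to $\epsilon_0$, so the label is good. The number of tests per site is constant.

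By Eq. (11), the noiseless mean of $\zeta$ is at most $-3p_0\epsilon_0/4$. Either type of noise changes it by at most $C\lambda_0$. We choose $\lambda_0$ so that the mean is at most $-a$, with $a=p_0\epsilon_0/2$. Hoeffding's lemma with $s=a/9$ gives

$$\mathbb E\,e^{s\zeta}\le e^{-a^2/18}. \tag{12}$$

Independence of the shots and Markov's inequality prove the case $|W|=1$.

Next, let the sites of $W$ have mutual distances above a large constant $D_0$. Fix one test $\zeta_i$ per site, and suppose first that all of them belong to the same setting. For one shot,

$$\mathbb E\,e^{s\sum_i\zeta_i}=\langle\psi|O|\psi\rangle,\qquad O=\bigotimes_{i\in W}O_i .$$

Here $O_i$ is the Heisenberg evolution of $e^{s\zeta_i}$ through the noise circuit. It acts on $\Lambda_i=B(i,\rho+r^2)$ and satisfies $e^{-3s}\le O_i\le e^{3s}$.

Condition on the $Z$ values outside $\bigcup_i\Lambda_i$, which commute with $O$. The conditional state is proportional to $e^u\chi$, with $\chi=\bigotimes_i\chi_i$ normalized. The diagonal operator $u$ collects the terms $\theta^*_Sn_S$ that meet at least two of the balls, and $\chi_i$ contains those that meet only $\Lambda_i$. The proofs of Eq. (11) and of the bound $p_0$ apply to $\chi_i$ unchanged. Hence $\langle\chi_i|O_i|\chi_i\rangle\le e^{-a^2/18}$.

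Conjugation by $O^{1/2}$ increases the norm of $n_S$ by a factor of at most $e^{3s}\le e$ for each ball that $S$ meets. All sets in $u$ have $w(S)\ge D_0-2(\rho+r^2)$. By Eq. (3), both $\|u\|$ and $\|O^{1/2}uO^{-1/2}\|$ are at most $\eta|W|$, with $\eta=Ce^{-D_0}$. Therefore

$$\frac{\|O^{1/2}e^u\chi\|^2}{\|e^u\chi\|^2}\le e^{4\eta|W|}\prod_i\langle\chi_i|O_i|\chi_i\rangle\le e^{-a^2|W|/36},$$

once $D_0$ is so large that $4\eta\le a^2/36$.

If the tests belong to several settings, apply this bound to each setting separately. As shots are independent, all the chosen tests fail with probability at most $e^{-a^2M|W|/36}$. A union bound over the tests costs a factor $C^{|W|}$. Finally, an arbitrary $W$ contains at least $|W|/(2D_0+1)^d$ sites with mutual distances above $D_0$. ∎

## C Hamiltonian-driven training

### C.1 Truncation

Let $w\ge(2r+1)^d$, and let $\theta^w$ be the restriction of $\theta^*$ to $\mathcal S_w$. For $\theta$ supported on $\mathcal S_w$, write $F(\theta)=(F_T(\theta))_{T\in\mathcal S_{3w}}$. Let $J(\theta)$ be its Jacobian, and put $J=J(\theta^w)$.

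For such $\theta$, the term $G_{x,Q}$ involves only spins and weights within distance $r+w$ of $x$. So each $F_T$ depends on $\lesssim1$ weights, all within distance $Cw$ of $T$, and each weight enters $\lesssim1$ components of $F$. The coefficient of $n_T$ in a polynomial $G$ is $\sum_{U\subset T}(-1)^{|T\setminus U|}G(1_U)$, so $F_T$ and its gradient take $\lesssim1$ operations. A derivative multiplies $G_{x,Q}$ by some $D_Qn_S$. By Eq. (8), the first and second derivatives of $F_T$ are thus $\lesssim1$ when $\|\theta\|_{(0)}\le A+1$.

Let $G^>_{x,Q}$ be the part of $G_{x,Q}(\theta^w)$ with $w_x(T)>w$. Eq. (9) with $\mu=1$ and Eq. (8) with $\mu=\kappa$ give

$$\|G_{x,Q}(\theta^*)-G_{x,Q}(\theta^w)\|_{x,1}\lesssim e^{-\kappa w},\qquad\|G^>_{x,Q}\|_{x,1}\lesssim e^{-\kappa w}. \tag{13}$$

We have $F_T(\theta^*)=0$ for $T\neq\emptyset$, and $\sum_xe^{-w_x(T)}\le C$. The first bound therefore implies $\|F(\theta^w)\|_\infty\lesssim e^{-\kappa w}$.

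### C.2 The gap controls the Jacobian

Local invertibility from a gap is familiar in coupled cluster theory [19]. Here we need a bound that is uniform in $N$.

**Lemma 4.** *If $\kappa\ge\kappa_0$ and $w$ exceeds a constant, then $\|v\|_2\lesssim\|Jv\|_2$ for all $v\in\mathbb C^{\mathcal S_w}$.*

*Proof.* Expectations and standard deviations (sd) refer to $p=|\psi|^2$. We write $\partial_ju=u|_{n_j=1}-u|_{n_j=0}$ and $\partial_T=\prod_{j\in T}\partial_j$. Let $g=\sum_Sv_Sn_S$.

*Step 1: upper bounds on fluctuations.* For a real diagonal function $u$, the standard double commutator identity gives

$$\Delta\operatorname{sd}(u)^2\le\langle\psi|u(\hat H-E_0)u|\psi\rangle=\tfrac12\sum_x\langle\psi|[u,[\hat h_x,u]]|\psi\rangle .$$

In the term $x$, we may subtract from $u$ its value with all spins of $B(x,r)$ set to zero. What remains is bounded by $\sum_{j\in B(x,r)}\|\partial_ju\|_\infty$. Hence $\operatorname{sd}(u)^2\le C\sum_j\|\partial_ju\|_\infty^2$. Treating real and imaginary parts separately extends this to complex $u$.

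The matrix $e^{-\operatorname{dist}(j,S)}$, with $j\in\Lambda$ and $S\in\mathcal S_{3w}$, has row and column sums $\lesssim1$. Its operator norm is thus $\lesssim1$. For any functions $u_S$ and coefficients $f_S$, it follows that

$$\|\partial_ju_S\|_\infty\le\eta\,e^{-\operatorname{dist}(j,S)}\ \text{ for all }j,S\quad\Longrightarrow\quad\operatorname{sd}\Big(\sum_Sf_Su_S\Big)\lesssim\eta\|f\|_2 . \tag{14}$$

*Step 2: a lower bound on $\operatorname{sd}(g)$.* A spin flip changes $p$ by a factor of at most $e^{2A}$. Therefore $\mathbb E|\partial_Tu|^2\le(4e^{2A})^{|T|}\mathbb E|u|^2$ for every $u$. Expanding the multilinear function $\partial_Sg$ around an arbitrary configuration $n$ gives

$$v_S=\partial_Sg(0)=\sum_{T\in\mathcal S_w,\,T\supset S}(-1)^{|T\setminus S|}\,n_{T\setminus S}\,\partial_Tg(n).$$

The sum has $\lesssim1$ terms, and $\partial_Tg=\partial_{T\setminus\{i\}}\partial_ig$ for $i\in S$. Taking mean squares gives $|v_S|^2\lesssim\mathbb E|\partial_ig|^2$, and hence $\|v\|_2^2\lesssim\sum_i\mathbb E|\partial_ig|^2$.

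Let $\pi_i=p(n_i=1\mid\text{all other spins})$ and define

$$u=\sum_i(n_i-\pi_i)\,\partial_ig=\sum_Sv_S\sum_{i\in S}(n_i-\pi_i)\,n_{S\setminus\{i\}}.$$

We have $\|\partial_j\pi_i\|_\infty\le\sum_{S\ni i,j}|\theta_S^*|\le Ke^{-|i-j|}$, so Eq. (14) gives $\operatorname{sd}(u)\lesssim\|v\|_2$. Moreover, $\mathbb Eu=0$ and $\pi_i(1-\pi_i)\ge c$. Thus

$$\|v\|_2^2\lesssim\sum_i\mathbb E\big[\pi_i(1-\pi_i)|\partial_ig|^2\big]=\mathbb E[\bar gu]\le\operatorname{sd}(g)\operatorname{sd}(u),$$

which proves $\|v\|_2\lesssim\operatorname{sd}(g)$.

*Step 3: the linearized local energy.* The derivative of $E_\theta$ at $\theta^*$ in the direction $v$ is

$$Lg=\psi^{-1}(\hat H-E_0)(g\psi)=\sum_{x,Q}G_{x,Q}(\theta^*)\,D_Qg .$$

Its mean is zero, and the gap gives $\operatorname{sd}(Lg)=\|(\hat H-E_0)g\psi\|\ge\Delta\operatorname{sd}(g)$.

Write $Ln_S=\text{const}+\sum_{T\in\mathcal S_{3w}}J_{TS}\,n_T+\omega_S$. The remainder $\omega_S$ has two contributions. The first is $\sum_{x,Q}(G_{x,Q}(\theta^*)-G_{x,Q}(\theta^w))D_Qn_S$. The second consists of the monomials of $\sum_{x,Q}G_{x,Q}(\theta^w)D_Qn_S$ with $w(T)>3w$. These arise only from $G^>_{x,Q}$, because $w_x(T')\le w$ implies $w(T'\cup S)\le3w$ when $S$ meets $B(x,r)$.

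At most $Cw$ sites $x$ contribute. For these, $j\in T'\cup S$ implies $\operatorname{dist}(j,S)\le2r+w_x(T')$. Eq. (13) therefore gives $\|\partial_j\omega_S\|_\infty\lesssim e^{-\kappa w}e^{-\operatorname{dist}(j,S)}$. Applying Eq. (14) to the functions $n_T$ and $\omega_S$, we obtain

$$\|v\|_2\lesssim\operatorname{sd}(Lg)\lesssim\|Jv\|_2+e^{-\kappa w}\|v\|_2 .$$

For $\kappa\ge\kappa_0$ and large $w$, the last term is absorbed into the left side. ∎

### C.3 Convergence of the refinement

**Lemma 5.** *There are a constant $w_0$ and an exponent $b_1=b_1(d,r,A)$ such that the following holds with $\delta=e^{-\kappa w_0/2}$. Refinement through the levels $w_0,\dots,w$ costs at most $Ce^{b_1w}$ operations per site. The output weights with $\min S=z$ depend only on the labels within distance $Ce^{b_1w}$ of $z$. If those labels are good, then*

$$|\theta-\theta^*|_z\le Ce^{-\kappa w/4}. \tag{15}$$

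*Proof.* Suppose that level $w$ starts with $\|\theta-\theta^w\|_\infty\le e^{-\kappa w/2}$. We iterate $\theta\mapsto\theta-\alpha J(\theta)^\dagger F(\theta)$. By Appendix C.1, we can fix a step size with $\alpha\le\min(1,\|J\|^{-2})$ and $\alpha^{-1}\lesssim1$ from the class constants alone.

Let $P=1-\alpha J^\dagger J$. Lemma 4 gives $0\le P\le1-1/m$ with $m\lesssim1$. The matrix $P^t$ has range $Ctw$, so each row has $\lesssim(1+t)^d$ nonzero entries. By the Cauchy–Schwarz inequality,

$$\|P^t\|_{\infty\to\infty}\lesssim(1+t)^{d/2}(1-1/m)^t . \tag{16}$$

The error $e_t=\theta_t-\theta^w$ obeys $e_{t+1}=Pe_t+\xi_t$, where

$$\xi_t=-\alpha J(\theta_t)^\dagger\big(F(\theta_t)-Je_t\big)-\alpha\big(J(\theta_t)-J\big)^\dagger Je_t .$$

By Eq. (16) and Appendix C.1, there is $\Gamma$ with $1\le\Gamma\lesssim1$ such that

$$\sum_{t\ge0}\|P^t\|_{\infty\to\infty}\le\Gamma,\qquad\|\xi_t\|_\infty\le\Gamma\big(e^{-\kappa w}+\|e_t\|_\infty^2\big)\ \text{ whenever }\|e_t\|_\infty\le1/\Gamma .$$

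Put $y=2\Gamma e^{-\kappa w/2}+2\Gamma^2e^{-\kappa w}$. For $\kappa\ge\kappa_0$ and $w\ge w_0$, with $w_0$ large, we have $\Gamma^2y\le1/2$. Now use $e_t=P^te_0+\sum_{t'<t}P^{t-1-t'}\xi_{t'}$. By induction on $t$,

$$\|e_t\|_\infty\le\Gamma e^{-\kappa w/2}+\Gamma^2(e^{-\kappa w}+y^2)\le y .$$

After $t\lesssim1$ steps, Eq. (16) gives $\|P^t\|_{\infty\to\infty}\le e^{-\kappa w}$. The same formula then yields

$$\|e_t\|_\infty\le e^{-\kappa w}+\Gamma^2(e^{-\kappa w}+y^2)\lesssim e^{-\kappa w}.$$

For large $w_0$, this is at most $e^{-\kappa(w+1)/2}$. The new weights of level $w+1$ start at zero, with errors at most $Ke^{-\kappa(w+1)}\le e^{-\kappa(w+1)/2}$. The starting condition is thus reproduced at the next level.

If all labels are good, the starting condition holds at $w_0$. After level $w$, summing the errors and the tail of $\theta^*$ gives $|\theta-\theta^*|_z\lesssim e^{-\kappa w/2}$, which implies Eq. (15).

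The total number of steps is $\lesssim1$. Each step has range $Cw$ and costs $\lesssim1$ operations per site. This proves the bounds on cost and range. Labels outside that range can be replaced by the true ones without changing the output at $z$, so Eq. (15) needs good labels only inside it. ∎

## D Repair of the labels

### D.1 Cells and witnesses

Let $R_k=40^kR_0$ for a large constant $R_0$. The *cells of level $k$* are the cubes of side $R_k$ in a nested family of tilings. For a cell $\Omega$ of level $k\ge1$, put $R=R_{k-1}$, and let $V_j$ be the set of sites within distance $jR$ of $\Omega$. The set $V_{40}$ is covered by $120^d$ cells of level $k-1$, which we call the *subcells* of $\Omega$.

A *witness* of a level-0 cell is a single site in it. A witness of a level-$k$ cell is a union of two disjoint witnesses of its subcells. By induction, it has $2^k$ sites and lies within distance $2R_k$ of the cell. The maximal number of witnesses per cell obeys $\mathcal N_0\le R_0^d$ and $\mathcal N_k\le(120^d\mathcal N_{k-1})^2$, so

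$$\mathcal N_k\le(120^{2d}R_0^d)^{2^k}. \tag{17}$$

### D.2 The procedure

For each site, fix a list of labels of constant length that is certain to contain a good one. Such a list exists because $|\theta_S^*|\le A$.

At scale $R$, we refine up to the largest $w$ for which the range in Lemma 5 is at most $R$. We require $\kappa_0\ge4(d+2)b_1$. For large $R_0$, Eq. (15) then gives

$$|\theta-\theta^*|_z\le R^{-d-1}\quad\text{if all labels in }B(z,R)\text{ are good}. \tag{18}$$

Let $[v,u]_j$ be the vector that equals $v$ on the sets with $\min S\in V_j$ and equals $u$ elsewhere.

On a level-0 cell, the procedure returns the given labels. On a cell $\Omega$ of level $k\ge1$, it works as follows.

1. Enumerate all *guesses*. A guess is a set $W$, either empty or a witness of a subcell, together with a label from the list for each site of $W$.
2. For each guess, overwrite the labels on $W$ and run the procedure on every subcell.
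3. Refine the resulting labels. Keep the weights with $\min S\in V_{39}$ and set the others to zero. If this vector is admissible, call it a *candidate*.
4. Say that $v$ *improves* $u$ if $\Phi([v,u]_j)<\Phi(u)-\gamma/2$ for some $0\le j\le38$. Return the labels on $\Omega$ of a candidate that no candidate improves, or zeros if there is none.

**Lemma 6.** *For arbitrary input labels, the procedure takes at most $C^{2^k}$ operations on a level-$k$ cell. If the set $\mathcal B$ of sites with bad input labels contains no witness of the cell, all returned labels are good.*

*Proof.* By Eq. (17), there are at most $C^{2^k}$ guesses. A refinement costs $\operatorname{poly}(R)$ operations. A difference of scores involves $\operatorname{poly}(R)$ terms $G_{x,Q}$, each a function of $O(w^d)=O(k^d)$ spins. It can be evaluated exactly in $e^{O(k^d)}\le C^{2^k}$ operations. The running times therefore obey $T_k\le C^{2^k}(T_{k-1}+1)$, which gives the claimed bound with a larger $C$.

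Correctness is proved by induction. The case $k=0$ is immediate.

*One candidate is accurate everywhere.* Let $W^*\subset\mathcal B$ be a witness of a subcell if one exists, and let $W^*=\emptyset$ otherwise. Every subcell witness inside $\mathcal B$ meets $W^*$, since otherwise their union would be a witness of $\Omega$. The guess that puts good labels on $W^*$ thus leaves no subcell witness in the bad set. By induction and Eq. (18), it produces a vector $u$ with $|u-\theta^*|_z\le R^{-d-1}$ on all of $V_{39}$. This vector is admissible, so it is a candidate.

*Every candidate is accurate on some shell.* After a guess on $W$, the bad set lies in $\mathcal B\cup W$. Every subcell witness inside it meets $W\cup W^*$. By induction, step 2 can return bad labels only within distance $3R$ of $W\cup W^*$. The candidate $v$ therefore satisfies the bound in Eq. (18) at all sites of $V_{39}$ farther than $4R$ from $W\cup W^*$.

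The sets $W$ and $W^*$ have diameter at most $5R$, so the exceptional sites lie in two sets of diameter at most $13R$. Together these meet at most 30 of the 39 shells $V_{j+1}\setminus V_j$ with $0\le j\le38$. On some shell, $|v-\theta^*|_z\le R^{-d-1}$ holds throughout.

*Score differences are local.* For admissible vectors, define

$$\mathcal D_j(\theta^1,\theta^2;\theta^3)=\Phi([\theta^1,\theta^3]_j)-\Phi([\theta^2,\theta^3]_j).$$

Change $\theta^1$ and $\theta^2$ by at most $R^{-d-1}$ in $|\cdot|_z$ for $z\in V_j$, and change $\theta^3$ by at most the same amount on $V_{j+1}\setminus V_j$. Elsewhere, allow any changes that keep the vectors admissible. We claim that $\mathcal D_j$ changes by at most $\gamma/4$.

There are $O(R^d)$ sites $y$ within distance $R/2$ of $V_j$. By Eq. (10), each of their terms $\phi_y$ changes by at most $C(R^{-d-1}+e^{-R/4})$. For the other sites, we use that the two arguments of $\Phi$ differ only on $V_j$. Eq. (10) bounds their total contribution to $\mathcal D_j$ by $CR^de^{-R/4}$, both before and after the change. The total change is at most $C/R$, which is below $\gamma/4$ for large $R_0$.

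*The comparison selects good labels.* For every candidate $v$ and every $j$, Lemma 1 gives

$$\mathcal D_j(v,u;u)\ge\mathcal D_j(v,\theta^*;\theta^*)-\gamma/4\ge-\gamma/4 .$$

So no candidate improves $u$. Now let $v$ have a bad label in $\Omega$, and choose $j$ so that $v$ is accurate on $V_{j+1}\setminus V_j$. Lemma 2, applied to $[v,\theta^*]_j$, gives

$$\mathcal D_j(u,v;v)\le\mathcal D_j(\theta^*,v;\theta^*)+\gamma/4\le-3\gamma/4 .$$

So $u$ improves $v$. Step 4 therefore finds a candidate, and any candidate it can select has good labels on $\Omega$. ∎

### D.3 Proof of Theorem 1

We run the procedure on every level-$k$ cell that meets $\Lambda$. There are at most $N$ of them. By Lemma 3 and Eq. (17), the probability that $\mathcal B$ contains a witness of one of these cells is at most

$$N\big(120^{2d}R_0^d\,Ce^{-cM}\big)^{2^k}\le N\exp(-cM2^{k-1})$$

for $M\ge M_0$. Take the least $k\ge0$ for which the right side is at most $1/N$. Then $2^k\le1+C\ln N/M$. By Lemma 6, the repair costs at most $CN^{1+C/M}$ operations, and all labels are good with probability at least $1-1/N$.

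Under the weaker noise assumption with $M\ge C\ln N$, the case $|W|=1$ of Lemma 3 and a union bound give $\mathcal B=\emptyset$ with this probability. No repair is then needed.

We finally refine up to $w=\max\{w_0,\lceil(4/\kappa)\ln(C'N/\varepsilon)\rceil\}$, with a large constant $C'$. By Eq. (15), $\sum_z|\theta-\theta^*|_z\le C\varepsilon/C'$. Hence $\psi_\theta(n)/\psi_{\theta^*}(n)=1+O(\varepsilon/C')$ uniformly in $n$, which gives $\mathcal F(\theta)\ge1-\varepsilon$. Summing Eq. (9) with $\mu=0$ over $x$ and $Q$ gives $|F_\emptyset(\theta)-E_0|\le\varepsilon$. This step costs at most $CNe^{b_1w}\le CN(N/\varepsilon)^{\kappa_0/\kappa}$ operations. ∎

## E Additional results

### E.1 Proof of Theorem 2

All ground states below have $\|\theta^*\|_{(0)}\le2\pi$ and weights supported on $\mathcal S_2$. They satisfy Eq. (3) for every $\kappa$, with $A=2\pi$ and $K=2\pi e^{2\kappa}$. The ranges and gaps are absolute constants.

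(a) Take $\hat H=\sum_i\pm\hat\sigma_i^x$ with independent uniform signs. Let the noise replace each spin by the maximally mixed state with probability $\lambda/2$. Suppose there are at most $\ln N/(2\ln(2/\lambda))$ shots in total. With probability at least $1-e^{-\sqrt N}$, some spin is replaced in every shot, and its sign is then independent of the data. The two possible ground states are orthogonal, so an output has fidelity above $1/2$ with at most one of them. The success probability is at most $1/2+e^{-\sqrt N}$.

(b) By Ref. [20], $\mathrm{NP}=\mathrm{RP}$ if a randomized polynomial-time algorithm finds the solution of every uniquely satisfiable Boolean formula.

Given such a formula, take the Cook–Levin tableau of a fixed deterministic verifier, with the assignment as the only free input. Encode each tableau symbol in a block of bits of constant size. Assigning unit cost to every violated local rule gives a finite-range classical Hamiltonian $H_{\rm cl}(s)$ on a rectangle of polynomially many bits $s=\pm1$. Its unique ground state contains the solution, and its gap is at least one.

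Replace each bit by two neighboring spins $i,j$, and set

$$\hat H\propto H_{\rm cl}\big(\{\hat\sigma_i^x\hat\sigma_j^z\}\big)+\sum_{\text{pairs}}\tfrac12\big(1+\hat\sigma_i^y\hat\sigma_j^y\big),$$

with a constant normalization. The operators $\hat\sigma^x_i\hat\sigma^z_j$ and $\hat\sigma_i^y\hat\sigma_j^y$ commute, and their eigenvalues label a basis of the pair. The ground state is therefore unique and gapped. It is a product of the pair states

$$\chi_{s=+1}=\tfrac12(-1)^{n_in_j+n_j},\qquad\chi_{s=-1}=\tfrac12(-1)^{n_in_j+n_i},$$

whose density matrices are

$$\tfrac14\big[1-\hat\sigma_i^y\hat\sigma_j^y+s\,(\hat\sigma_i^x\hat\sigma_j^z-\hat\sigma_i^z\hat\sigma_j^x)\big].$$

Measure both spins along the same unit vector $\mathbf m$. The single-spin means vanish, and the correlator is $-m_y^2+s(m_xm_z-m_zm_x)=-m_y^2$. The snapshots are thus independent of $s$ and can be generated classically without knowing the solution.

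Run the assumed algorithm on these simulated data, and suppose it returns $\varphi$ with fidelity at least $0.99$. After rescaling, $\|\varphi-\psi\|^2\le0.01$. Since $|\psi|$ is constant, Markov's inequality gives $|\varphi(n)/\psi(n)-1|<1/2$ for at least 96% of all $n$. For a uniformly random $n$, the sign of

$$\operatorname{Re}\big[(-1)^{n_j}\varphi(n\oplus\{i\})/\varphi(n)\big]$$

then equals the bit $s$ of the pair with probability at least $0.92$. Majority votes recover all bits, and with them the solution. ∎

### E.2 Product signs and the TFIM

Suppose $\theta^*_S$ is real for $|S|\ge2$, and $\operatorname{Im}\theta^*_{\{i\}}\in\{0,\pi\}$. Then $\beta_*^y=0$ and $\beta_*^x=s_i\sqrt{1-(\beta_*^z)^2}$, with a sign $s_i$ that does not depend on $\tau$. Since $|\beta_*^z|\le\tanh A$, the $Z$ snapshots determine $\beta_*$ up to this sign, after $\epsilon_0$ is reduced by a constant factor.

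We estimate $s_i$ by a majority vote over global $X$ snapshots. The corresponding test $\zeta=-s_i\sigma_i$ has noiseless mean at most $-1/\cosh A$, both in $\psi$ and in the conditional states $\chi_i$ of Appendix B.2. Lemma 3, and with it Theorem 1, therefore holds with these two settings.

For $\hat H=-\sum_i\hat\sigma_i^x+\epsilon\sum_{\langle ij\rangle}\hat\sigma_i^z\hat\sigma_j^z$, Datta and Kennedy [14, Theorem 1 and the discussion in Sec. 2] show that there are $c_1,c_2$, depending only on $d$, with the following property. For $c_1|\epsilon|<1$, the ground state is $\exp(-\frac12\sum_Sg_S\prod_{i\in S}\sigma^z_i)$ with real coefficients satisfying

$$\sum_{S\ni i}|g_S|\,|S|\,(c_1|\epsilon|)^{-(w(S)-1)}\le c_2 .$$

They write the proof for periodic boundaries and note that it applies to other boundary conditions. Substituting $\sigma_i^z=1-2n_i$ costs a factor of at most $3^{|S|}$. For $3e^{\kappa}c_1|\epsilon|\le1$, Eq. (3) thus holds with $A=3c_2/2$ and $K=Ae^\kappa$. The model is gapped at small $|\epsilon|$, and reversing the field only adds $\mathrm i\pi$ to each single-site weight. At sufficiently large field, the TFIM is therefore covered by Theorem 1 with global $Z$ and $X$ data.
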